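\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\newtheorem{theo}{Theorem}[section]
\newtheorem{cor}{Corollary}[section]
\newtheorem{lem}{Lemma}[section]
\newcommand{\R}{\mathbb{R}}
\newcommand{\W}{\mathcal{W}}
\newcommand{\Sh}{\mathcal{S}}
\newcommand{\ep}{\epsilon}
\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}

\begin{document}
\title{A Darling-Erd\H os theorem for likelihood ratios}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a necessary and sufficient condition for the Gumbel limit of the maximally selected likelihood ratio, which is the null distribution of the likelihood ratio test for a change-point. Neither second derivatives of the density nor higher moments of the score are assumed. In regular models the condition holds at almost every parameter, but it can fail at individual points even if the density is positive and analytic in the parameter. The theorem also covers densities with a cusp, where a Pickands constant enters the centering. We further obtain a Kolmogorov-Erd\H os test for the likelihood ratio.
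\end{abstract}

\noindent\textit{AMS 2020 Subject Classifications:} 60F15, 60G70, 62F05.

\noindent\textit{Keywords:} Darling-Erd\H os theorem, change-point, likelihood ratio, Hellinger differentiability, integral test, Pickands constant.

\section{Introduction}
Let $X_1,X_2,\ldots$ be independent observations whose common density $p_{\theta_0}$ belongs to a family $\{p_\theta:\theta\in\Theta\subset\R^d\}$. Write
$$f_k(\theta)=\prod_{i=1}^kp_\theta(X_i),\qquad \Lambda_k=\sup_{\theta\in\Theta}\log\frac{f_k(\theta)}{f_k(\theta_0)},$$
and let $LLt$ and $LLLt$ be the iterates of $Lt=\log(t\vee e)$. In the normal location family $2\Lambda_k$ is the squared norm of a standardized sum. The theorem of Darling and Erd\H os \cite{DE}, extended to $d\ge2$ in \cite{Hor}, then says that
\be\label{cl1}
P\Big\{\max_{k\le n}\Lambda_k-\beta_n\le x\Big\}\to\exp(-e^{-x}),\qquad \beta_n=LLn+\tfrac d2LLLn-\log\Gamma(\tfrac d2).
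\ee
The main statistical use of this result is in change-point analysis. If $\Pi_n$ is the log-likelihood ratio for testing ``no change'' against ``one change of the parameter at an unknown time'', one expects that under the null hypothesis
\be\label{cl2}
P\{\Pi_n-\beta_n\le x\}\to\exp(-2e^{-x}).
\ee
This was proved for normal observations in \cite{YD} and \cite{Hor}, and for exponential observations in \cite{HMG}. The general result is due to Gombay and Horv\'ath \cite{GH}; see Theorem 1.3.1 of \cite{CH} for the version with nuisance parameters. It requires three derivatives of $\log p_\theta$ with integrable bounds, and a moment of order greater than two for the score. Already the Laplace family is excluded.

For a fixed sample size it has long been known that such assumptions are superfluous, and that one derivative of $\sqrt{p_\theta}$ in quadratic mean is the natural hypothesis (see \cite{IH}). So one may ask whether this is also enough for (\ref{cl1}) and (\ref{cl2}), and what replaces these statements if the Fisher information is infinite. To our knowledge both questions have been open. The closest result we know is that of Gassiat and van Handel \cite{GvH}. They show under an entropy condition that $\Lambda_n=O(LLn)$ almost surely, and they find the exact constant if the scores have an envelope with more than two moments.

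The usual proof replaces $\Lambda_k$ by a quadratic form in the sum of the scores, and this cannot work under a second moment. Einmahl \cite{E} showed that the Darling-Erd\H os theorem holds for sums of i.i.d.\ standardized variables $Y$ if and only if
\be\label{ein}
EY^2I\{|Y|\ge t\}=o(1/LLt).
\ee
Otherwise one has to normalize by truncated variances; see \cite{E} and, in dimension $d$, Dierickx and Einmahl \cite{DiE}.

We find the exact condition for likelihood ratios, and it is different from (\ref{ein}). It asks that a truncated Kullback-Leibler divergence be asymptotically proportional to the squared Hellinger distance at most scales. In a regular model this is true for almost every $\theta_0$, whatever the tail of the score. The answer to the first question is therefore ``almost everywhere, but not everywhere''. The same proof answers the second question for models with a Gaussian local limit and a power-like Hellinger distance, such as densities with a cusp.

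\section{Statement of Main Results}
The densities are taken with respect to a $\sigma$-finite measure $\mu$, and $\theta\mapsto p_\theta(x)$ is assumed continuous for each $x$. We write $s_\theta=\sqrt{p_\theta}$ and $\|\cdot\|$ for the norm of $L^2(\mu)$. The symbols $P_\theta,E_\theta$ refer to i.i.d.\ observations with density $p_\theta$. The true value $\theta_0$ is an interior point of $\Theta$, and $P=P_{\theta_0}$. Put
$$F_{\theta,\delta}=\sup_{|t|\le\delta}|s_{\theta+t}-s_\theta|.$$
Our assumptions are as follows.
\begin{itemize}
\item[(A1)] There is a continuous even function $\psi$ on $\R^d$, positive off the origin and homogeneous of degree $\alpha\in\,]0,2]$, such that $4\|s_\theta-s_{\theta'}\|^2\sim\psi(\theta-\theta')$ as $\theta,\theta'\to\theta_0$.
\item[(A2)] As $(\theta,\delta)\to(\theta_0,0)$ we have $\|F_{\theta,\delta}\|^2=O(\delta^\alpha)$ and, for each $\eta>0$,
$$\int F_{\theta,\delta}^2I\{F_{\theta,\delta}>\eta s_\theta\}\,d\mu=o(\delta^\alpha).$$
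\item[(A3)] For some $k_0$, $\Lambda_k<\infty$ a.s.\ for all $k\ge k_0$. For each $\rho>0$,
$$\limsup_{n\to\infty}\frac1n\sup_{|\theta-\theta_0|\ge\rho}\log\frac{f_n(\theta)}{f_n(\theta_0)}<0\quad\mbox{a.s.}$$
\end{itemize}
The last assumption is consistency in the form proved by Wald \cite{Wa}.

We call the model \emph{regular} at $\theta_0$ if there is an $\dot s\in L^2(\mu)^d$, with $J=4\int\dot s\dot s^{T}d\mu$ nonsingular, such that
\be\label{reg}
\int\sup_{|t|\le\delta}(s_{\theta+t}-s_\theta-\langle t,\dot s\rangle)^2d\mu=o(\delta^2)\quad\mbox{as }(\theta,\delta)\to(\theta_0,0).
\ee
For $d=1$ this holds as soon as $\theta\mapsto s_\theta\in L^2(\mu)$ is continuously differentiable and the Fisher information is positive. Regular models satisfy (A1) and (A2) with $\alpha=2$ and $\psi(u)=\langle u,Ju\rangle$. Both facts are checked in Sect.\ 7.

Let $G$ be a continuous centered Gaussian field with $G(0)=0$ and $E(G(u)-G(v))^2=\psi(u-v)$. Let $Z=\exp(G-\psi/2)$ and
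$$\nu=d/\alpha,\qquad H=E\frac{\sup_uZ(u)}{\int Z(u)du},\qquad c_\psi=\nu2^\nu H\,\mathrm{vol}\{\psi\le1\}.$$
We shall see that $0<H<\infty$. From now on
$$\beta_n=LLn+\nu LLLn+\log c_\psi,\qquad \lambda(b)=c_\psi b^\nu e^{-b}.$$
In a regular model $G$ is linear, so that $H=(2\pi)^{-d/2}(\det J)^{1/2}$ and $c_\psi=1/\Gamma(d/2)$. Thus $\beta_n$ agrees with the centering in (\ref{cl1}).

Finally, let $\xi_t=\log(p_{\theta_0+t}/p_{\theta_0})(X_1)$, which may equal $+\infty$, and put
$$\kappa_b(t)=\frac{E_{\theta_0+t}[\xi_t\wedge b;\ \xi_t>1]}{\psi(t)},\qquad \kappa(t)=\kappa_{LL(1/|t|)}(t).$$
The decisive condition is that for some small $\rho>0$,
\be\label{K}
\int_{\ep\le|t|\le\rho}(\kappa(t)\wedge1)\,|t|^{-d}dt=o(\log(1/\ep))\quad\mbox{as }\ep\downarrow0.
\ee
By (\ref{mom}) below, $E_{\theta_0+t}(\xi_t\wedge b)=(\frac12+\kappa_b(t)+o(1))\psi(t)$. So (\ref{K}) says that the Kullback-Leibler divergence, truncated at $LL(1/|t|)$, is asymptotic to $\psi(t)/2$ outside a set of logarithmic density zero.

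\begin{theo}\label{main}
Assume (A1)--(A3) and let $M_n=\max_{k_0\le k\le n}\Lambda_k$. Then for every $x\in\R$,
$$\liminf_{n\to\infty}P\{M_n-\beta_n\le x\}\ge\exp(-e^{-x}).$$
These probabilities converge to $\exp(-e^{-x})$, for one $x$ or equivalently for all $x$, if and only if (\ref{K}) holds.
\end{theo}

For the change-point problem write $\theta=(\vartheta,\zeta)\in\R^{d_1}\times\R^{d-d_1}$, where $1\le d_1\le d$ and $\zeta$ is a nuisance parameter which does not change. Set
$$\Pi_{n,k}=\log\frac{\sup_{\vartheta,\vartheta',\zeta}\prod_{i\le k}p_{\vartheta,\zeta}(X_i)\prod_{k<i\le n}p_{\vartheta',\zeta}(X_i)}{\sup_\theta f_n(\theta)},\qquad \Pi_n=\max_{k_0\le k\le n-k_0}\Pi_{n,k}.$$

\begin{theo}\label{cp}
Assume (A1)--(A3), and let $\beta_n$ and $\kappa$ be computed in the $d_1$-dimensional submodel $\zeta=\zeta_0$. Then
$$\liminf_{n\to\infty}P\{\Pi_n-\beta_n\le x\}\ge\exp(-2e^{-x}),\quad x\in\R.$$
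Relation (\ref{cl2}) holds for all $x$ if and only if the submodel satisfies (\ref{K}).
\end{theo}

In particular the classical critical values are asymptotically valid in every regular model satisfying (A3). If (\ref{K}) fails, they are conservative.

Since $\kappa_b(t)\le bP_{\theta_0+t}\{\xi_t>1\}/\psi(t)$, condition (\ref{K}) follows from
\be\label{S}
\int_{|t|\le\rho}P_{\theta_0+t}\{\xi_t>1\}\,|t|^{-d-\alpha}dt<\infty\quad\mbox{for some }\rho>0.
\ee
In regular models this stronger condition can fail only on a null set.

\begin{theo}\label{ae}
Let $\Theta$ be open and let $\theta\mapsto s_\theta\in L^2(\mu)$ be continuously differentiable. Then (\ref{S}) holds with $\alpha=2$ for Lebesgue almost every $\theta_0$.
\end{theo}

By Fubini's theorem the same is true for the submodels in Theorem \ref{cp}. Example 1 in Sect.\ 7 shows that the null set need not be empty. Condition (\ref{S}) also gives an integral test.

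\begin{theo}\label{test}
Assume (A1)--(A3), and assume that (\ref{S}) holds or that $\kappa(t)\to0$ as $t\to0$. Then for any non-decreasing positive sequence $b_n$, the probability $P\{\Lambda_n\ge b_n\mbox{ i.o.}\}$ is $0$ if $\sum_nn^{-1}b_n^\nu e^{-b_n}$ converges, and it is $1$ otherwise. The convergence half needs only (A1)--(A3).
\end{theo}

\begin{cor}\label{loc}
Let $p_\theta(x)=f(x-\theta)$, where $f$ is an absolutely continuous density on $\R$ with $\int f'^2/f<\infty$ and $\int f|\log f|<\infty$. Then (\ref{cl1}), (\ref{cl2}) and the integral test with $\nu=1/2$ hold at every $\theta_0$.
\end{cor}

Theorems \ref{main}, \ref{cp} and \ref{test} rest on the following estimate. Here $U$ is a small closed ball around $\theta_0$, to be fixed in Sect.\ 3, and $\Lambda_k^*$ is defined like $\Lambda_k$ with $U$ in place of $\Theta$. We put $\omega=2\nu+3$.

\begin{theo}\label{cross}
Assume (A1) and (A2). Let $b$ and the integers $N<N'$ vary so that, with $\ell=\log(N'/N)$,
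\be\label{regime}
b\to\infty,\qquad N/b^2\to\infty,\qquad b^{\omega-1}\le\ell\le b^{\omega+1}.
\ee
Then
$$P\Big\{\max_{N<k\le N'}\Lambda_k^*\ge b\Big\}\le(1+o(1))\,\ell\lambda(b).$$
The probability on the left is asymptotic to $\ell\lambda(b)$ if and only if
$$\bar\kappa:=\frac1\ell\int_{1/N'\le|t|^\alpha\le1/N}(\kappa_b(t)\wedge1)\,|t|^{-d}dt\to0.$$
\end{theo}

Several ideas in the proofs are classical. Computing crossing probabilities under a mixture of alternatives goes back to \cite{RS}, \cite{LS} and \cite{Wo}, and the splitting into a random walk and a slowly changing term is that of \cite{LS}. Constants of the form $H$ appear in \cite{SYZ} and \cite{DY}. The treatment of the local likelihood field follows the scheme of \cite{IH}. In Theorem \ref{test} we discard the scales at which a summable quantity is large, as is done in Section 3 of \cite{DiE}.

Theorem \ref{cross} is proved in Sect.\ 3. Theorems \ref{main} and \ref{cp} are deduced from it in Sects.\ 4 and 5, and Sect.\ 6 contains the proofs of Theorems \ref{ae} and \ref{test}. In Sect.\ 7 we prove Corollary \ref{loc} and give three examples.

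\section{Proof of the boundary crossing estimate}
We take $\theta_0=0$ and denote by $c,C$ positive constants depending only on the model. Let $\mathcal F_k=\sigma(X_1,\ldots,X_k)$. Two results on empirical processes will be used (Theorems 2.14.2 and 2.11.9 in \cite{VW}).
\begin{itemize}
\item[(E1)] Suppose that a class of functions with envelope $\Phi$ is covered by $A\ep^{-a}$ brackets of $L^2$-size $\ep(E\Phi^2)^{1/2}$ for each $\ep\le1$. Then
$$E\sup_g\Big|\sum_{i\le m}(g(X_i)-Eg)\Big|\le C(A,a)(mE\Phi^2)^{1/2}.$$
\item[(E2)] Consider row-wise independent processes $Z_{ni}$ on a compact metric space. Suppose that the variables $\sup|Z_{ni}|$ satisfy Lindeberg's condition, and that $\sum_iE(Z_{ni}(x)-Z_{ni}(x'))^2\to0$ uniformly as $n\to\infty$ and the distance between $x$ and $x'$ tends to $0$. Suppose also that for each $\ep\le1$ and $n$ the space can be split into at most $A\ep^{-a}$ sets, on each of which $\sum_iE(\mathrm{osc}\,Z_{ni})^2\le\ep^2$. Then $\sum_i(Z_{ni}-EZ_{ni})$ is asymptotically tight for the uniform norm.
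\end{itemize}
Fix $\rho_0>0$ so small that $\Theta$ contains the ball of radius $4\rho_0$ and
\be\label{basic}
\|s_\theta-s_{\theta'}\|^2\ge c|\theta-\theta'|^\alpha,\qquad\|F_{\theta,\delta}\|^2\le C\delta^\alpha\qquad\mbox{for }|\theta|,|\theta'|,\delta\le2\rho_0.
\ee
Let $U=\{|\theta|\le\rho_0\}$. Below, $K$ is a real number with $K\ge4\vee\rho_0^{-\alpha}$. A \emph{$K$-cell} is a closed ball of radius $K^{-1/\alpha}$ with center in $U$.

\medskip\noindent STEP 1. \emph{Maximal inequalities.} We first dominate all likelihoods in a cell by a single one.

\begin{lem}\label{env}
For each $K$-cell $Q$ with center $\theta$ there are a density $\tilde p$ and a non-decreasing adapted sequence $Y_k$ with the following properties. If $\tilde f_k$ and $\tilde E$ correspond to $\tilde p$, and $Y=Y_{[K]}$, then
$$\sup_Qf_k\le e^{Y_k}\tilde f_k\quad(k\le K),\qquad\tilde Ee^{2Y}\le C,\qquad K\|\sqrt{\tilde p}-s_\theta\|^2\le C.$$
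The last expression tends to $0$ as $(\theta,K)\to(0,\infty)$.
\end{lem}
{\bf Proof.} Let $\delta=K^{-1/\alpha}$, $F=F_{\theta,\delta}$ and $q=(s_\theta^2+F^2)^{1/2}$. Put $z=\|q\|^2\le1+C/K$ and $\tilde p=q^2/z$. For $|u|\le1$ let $w_u=s_{\theta+\delta u}/q-1$, with $w_u=0$ where $q=0$. Then
$$|w_u|\le1\wedge(2F/q),\qquad s_{\theta+\delta u}\le qe^{w_u},\qquad\tilde Ew_u\le z^{-1/2}-1\le0.$$
So the first assertion holds with
$$Y_k=K\log z+2\max_{j\le k}\Delta_j,\qquad\Delta_j=\sup_{|u|\le1}\Big|\sum_{i\le j}(w_u(X_i)-\tilde Ew_u)\Big|.$$
By (\ref{basic}), a ball of radius $\ep^{2/\alpha}$ in the variable $u$ gives a bracket of size $C\ep K^{-1/2}$. Hence (E1), with the envelope $2F/q+K^{-1/2}$, shows that $\tilde E\Delta_{[K]}\le C$.

Let $\chi_i=\sup_u|w_u(X_i)-\tilde Ew_u|$. The martingale differences of $\Delta_{[K]}$ are bounded in absolute value by $\chi_i+\tilde E\chi_i$ (Yurinskii's observation, see Lemma 6.16 in \cite{LT}). As $\chi_i\le2$ and $\tilde E\chi_i^2\le C/K$, successive conditioning gives $\tilde E\exp(4\Delta_{[K]})\le C$. Doob's inequality now yields $\tilde Ee^{2Y}\le C$.

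Finally, $\|\sqrt{\tilde p}-q\|=\sqrt z-1\le C/K$ and $0\le q-s_\theta\le F\wedge(F^2/s_\theta)$. Thus
$$\|q-s_\theta\|^2\le\eta^2\|F\|^2+\int F^2I\{F>\eta s_\theta\}d\mu,$$
and the remaining claims follow from (\ref{basic}) and (A2). $\Box$

\medskip
Let $\theta^*\in\Theta$, $y\in\R$, $A_k\in\mathcal F_k$ and $A=\bigcup_{k\le K}A_k$. Splitting according to the first $k$ at which the event below occurs, we get
\be\label{tr1}
P_{\theta^*}\Big(\bigcup_{k\le K}A_k\cap\{\sup_Qf_k\ge e^yf_k(\theta^*)\}\Big)\le e^{-y}\tilde E[e^Y;A].
\ee
The right side is at most $Ce^{-y}$. If $(\theta,K)\to(0,\infty)$, the laws of $[K]$ observations under $\tilde p$ and $p_\theta$ merge in total variation. By the Cauchy-Schwarz inequality we then have
\be\label{tr2}
e^{-y}\tilde E[e^Y;A]\le Ce^{-y}(P_\theta(A)+o(1))^{1/2}.
\ee

\begin{lem}\label{tail}
There is a $c_0>0$ such that for $\theta\in U$ and $y\ge1$, outside an event of $P_\theta$-probability at most $Ce^{-c_0y}$,
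\be\label{far}
f_k(\theta')<e^{-c_0K|\theta'-\theta|^\alpha}f_k(\theta)\quad\mbox{if }K/4\le k\le K,\ \theta'\in U,\ K|\theta'-\theta|^\alpha\ge y.
\ee
Moreover,
\be\label{crude}
P_\theta\Big\{\max_{K/4\le k\le K}\sup_Uf_k/f_k(\theta)\ge e^y\Big\}\le Cy^\nu e^{-y}.
\ee
\end{lem}
{\bf Proof.} We may assume that $y$ is large. Cover $U$ by $K$-cells with $K^{-1/\alpha}$-separated centers. Consider a cell $Q$ whose center $\theta_1$ has $r:=K|\theta_1-\theta|^\alpha\ge y/2$. On $Q$ we have $K|\theta'-\theta|^\alpha\le2r$.

By (\ref{basic}) and Lemma \ref{env}, $\int\sqrt{\tilde p}\,s_\theta\,d\mu\le1-4c_1r/K$ for some $c_1>0$. The maximal inequality for the supermartingale $(\tilde f_k/f_k(\theta))^{1/2}$ gives
$$P_\theta\{\tilde f_k\ge e^{-c_1r}f_k(\theta)\mbox{ for some }k\ge K/4\}\le e^{-c_1r/2}.$$
Put $c_0=c_1/8$. Outside this event, $\sup_Qf_k\ge e^{-2c_0r}f_k(\theta)$ forces $Y_k\ge6c_0r$. By (\ref{tr1}) this has probability at most
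$$e^{2c_0r}\tilde E[e^Y;Y\ge6c_0r]\le Ce^{-4c_0r}.$$
Summation over the cells proves the first assertion. For (\ref{crude}), use it with $2y/c_0$ in place of $y$, and apply (\ref{tr1}) to the $O(y^\nu)$ remaining cells. $\Box$

\medskip
In the setting (\ref{regime}) put
$$D=\{\theta:N|\theta|^\alpha\le b^2\}.$$
The interval $]N,N']$ is covered by $O(\ell)$ intervals $[K/4,K]$ with $K\ge N$. So (\ref{far}) shows that, except with $P_0$-probability $O(\ell e^{-c_0b^2})$, the suprema defining $\Lambda_k^*$, $N<k\le N'$, may be taken over $D$. The next lemma will make distant blocks independent.

\begin{lem}\label{restart}
Assume (\ref{regime}) and let $0\le m\le Ne^{-b^2}$. There are events $B(y)$, $y\in\R$, determined by $X_{m+1},\ldots,X_{N'}$, such that for large $b$, outside an event of $P_0$-probability at most $e^{-3b}$,
$$\Big\{\max_{N<k\le N'}\Lambda_k^*\ge y+1/b\Big\}\subset B(y)\subset\Big\{\max_{N<k\le N'}\Lambda_k^*\ge y-1/b\Big\}.$$
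\end{lem}
{\bf Proof.} Let $B(y)$ be the event that $\sup_{\theta\in D}\sum_{m<i\le k}\log(p_\theta/p_0)(X_i)\ge y$ for some $k\in\,]N,N']$. It is enough to show that $\sup_D|\log(f_m/f_m(0))|\le1/b$ except with probability $O(b^2e^{-b^2/2})$.

Let $\rho$ be the radius of $D$, so that $m\rho^\alpha\le b^2e^{-b^2}$. Put $w_\theta=s_\theta/s_0-1$ and $\bar w=F_{0,\rho}/s_0$. If $\sum_{i\le m}\bar w^2(X_i)\le1/(4b)$, then
$$|\log(f_m(\theta)/f_m(0))|\le2\Big|\sum_{i\le m}w_\theta(X_i)\Big|+1/(2b),\quad\theta\in D.$$
We have $E_0\bar w^2\le C\rho^\alpha$ and $|E_0w_\theta|=\|s_\theta-s_0\|^2/2\le C\rho^\alpha$. By (E1), $E_0\sup_D|\sum_{i\le m}w_\theta(X_i)|\le C(m\rho^\alpha)^{1/2}$. Markov's inequality completes the proof. $\Box$

\medskip\noindent STEP 2. \emph{The local limit.} Let $G_t(u)$ be a continuous centered Gaussian field with
$$EG_t(u)G_{t'}(v)=\tfrac12(t\wedge t')(\psi(u)+\psi(v)-\psi(u-v)).$$
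Put $Z_t=\exp(G_t-t\psi/2)$ and $W_t=\sup Z_t/\int Z_t$. By scaling, $W_t$ has the law of $t^\nu W_1$, so $EW_t=t^\nu H$. For a closed ball $D\subset U$ containing $\theta$ write
$$V_k=\log\big(\sup_Df_k/f_k(\theta)\big)\ge0,\qquad\W_k=\sup_Df_k\Big/\int_Df_k(\theta')\,d\theta',$$
with $0/0=0$.

\begin{lem}\label{field}
Let $\theta\to0$, $K\to\infty$ and $K^{1/\alpha}\mathrm{dist}(\theta,D^c)\to\infty$. Under $P_\theta$ we have for all $R,\ep>0$, jointly and weakly for the uniform norm,
\begin{align*}
f_{[Kt]}(\theta+K^{-1/\alpha}u)/f_{[Kt]}(\theta)&\Rightarrow Z_t(u),&&0\le t\le2,\ |u|\le R,\\
(V_{[Kt]},\,K^{-\nu}\W_{[Kt]})&\Rightarrow(\log\sup Z_t,\,W_t),&&\ep\le t\le2.
\end{align*}
The limits are continuous, and $0<H<\infty$.
\end{lem}
{\bf Proof.} Let $\delta=K^{-1/\alpha}$ and $w_u=s_{\theta+\delta u}/s_\theta-1$. By (A2) the envelope $F_{\theta,R\delta}/s_\theta$ satisfies Lindeberg's condition, and the set $\{s_\theta=0\}$ contributes $o(1/K)$ to the Hellinger distances. So (A1) gives, uniformly for $|u|,|v|\le R$,
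$$KE_\theta w_u\to-\psi(u)/8,\qquad4KE_\theta w_uw_v\to\tfrac12(\psi(u)+\psi(v)-\psi(u-v)).$$
We apply (E2) to the processes $2w_u(X_i)I\{i\le Kt\}$. The partitions consist of products of $u$-sets of diameter $c\ep^{2/\alpha}$ and $t$-intervals which either have length $c\ep^2$ or contain no jump. Together with the Lindeberg theorem this shows that $2\sum_{i\le Kt}(w_u(X_i)-E_\theta w_u)\Rightarrow G_t(u)$.

Lindeberg's condition also gives $\sum_{i\le Kt}h^2(X_i)-KtE_\theta h^2\to0$ in probability, both for $h=w_u$ and for the oscillation $h$ of $w$ over a fixed small ball. By (\ref{basic}) and monotonicity in $t$, it follows that $\sum_{i\le Kt}w_u^2(X_i)\to t\psi(u)/4$ uniformly. Since $\max_i\sup_u|w_u(X_i)|\to0$ in probability, the expansion of $2\sum\log(1+w_u(X_i))$ proves the first convergence.

Now apply (\ref{far}) on finitely many time intervals. With probability close to one if $R$ is large, the likelihood ratio is at most $\exp(-c_\ep|u|^\alpha)$ for $|u|\ge R$ and $\ep\le t\le2$. This bound passes to $Z_t$. The second convergence and the continuity of the limits follow.

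Clearly $H>0$. To see that $H<\infty$, take integers $K$ and balls $D$ centered at $0$, with radius $\rho\to0$ and $K\rho^\alpha\to\infty$. Covering $D$ by cells, we get from Lemma \ref{env}
$$\int_DE_\theta\W_K\,d\theta=\int\sup_Df_K\,d\mu^K\le CK^\nu\mathrm{vol}(D).$$
Fatou's lemma, applied on the ball of radius $\rho/2$, gives $H\le2^dC$. $\Box$

\medskip\noindent STEP 3. \emph{The passage time under an alternative.} We return to (\ref{regime}) and $D=\{N|\theta|^\alpha\le b^2\}$. Define
$$\tau=\min\{k>N:\sup_Df_k\ge e^bf_k(0)\},\qquad\mathcal R=\log\big(\sup_Df_\tau/f_\tau(0)\big)-b.$$
For $\theta\in D\setminus\{0\}$ put $\xi_i=\log(p_\theta/p_0)(X_i)$, $S_k=\xi_1+\cdots+\xi_k$ and $T=2b/\psi(\theta)$. Then $\tau$ is the first $k>N$ with $S_k+V_k\ge b$.

Writing $\psi=\psi(\theta)$, we have as $\theta\to0$, for each $\eta>0$,
\be\label{mom}
\begin{gathered}
E_\theta[\xi_1;\xi_1\le1]\sim\psi/2,\qquad E_\theta[\xi_1^2;\xi_1\le1]=O(\psi),\\
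P_\theta\{\xi_1>\eta\}=o(\psi),\qquad E_\theta e^{-\xi_1/2}\le1-c\psi.
\end{gathered}
\ee
Indeed, let $v=s_0/s_\theta-1$, so that $\xi_1=-2\log(1+v)$. By (A1) and (A2), $E_\theta v\sim-\psi/8$, $E_\theta v^2\sim\psi/4$ and $E_\theta[v^2;|v|>\eta]=o(\psi)$. It remains to note that
$$|\xi_1I\{\xi_1\le1\}+2v-v^2|\le Cv^2(|v|\wedge1),\qquad\xi_1^2I\{\xi_1\le1\}\le Cv^2.$$
The last relation in (\ref{mom}) implies
\be\label{ui}
P_\theta\{\tau>k\}\le P_\theta\{S_k<b\}\le\exp(b/2-2cbk/T),\quad k>N.
\ee
The main contribution will come from the shell
$$\Sh=\{\theta:bN\le T\le N'/4\}\subset D.$$

\begin{lem}\label{pass}
Let $\theta\in\Sh$ vary arbitrarily with $b$. Every subsequence has a further subsequence along which, under $P_\theta$, the variable $\tau/T$ and the processes of Lemma \ref{field} with $K=T$ converge jointly. The limit $\varsigma$ of $\tau/T$ lies in $[0,1]$ and is independent of $(Z_t)$. Furthermore:
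\begin{itemize}
\item[(a)] if $\kappa_b(\theta)\ge\ep$, where $0<\ep\le1$, then $\varsigma\le1-\ep/4$ with probability at least $\ep/12$;
\item[(b)] if $\kappa_b(\theta)\to0$, then $\varsigma=1$ and $\mathcal R\to0$ in probability.
\end{itemize}
\end{lem}
{\bf Proof.} (i) Put $\kappa=\kappa_b(\theta)$ and
$$\Sigma_k=b^{-1}\sum_{i\le k}(\xi_i\wedge b)I\{\xi_i>1\},\qquad\sigma=\min\{k:k/T+\Sigma_k\ge1\}\le T+1.$$
Then $E_\theta\Sigma_k=2\kappa k/T$, and the variance of $\Sigma_k$ does not exceed its mean.

Let $S_k'=\sum_{i\le k}\xi_iI\{\xi_i\le1\}$. We have $S_k\ge S_k'+b\Sigma_k$, with equality if $\Sigma_k<1$. By (\ref{mom}) and Kolmogorov's inequality, $\max_{k\le2T}|S_k'-bk/T|=o_P(b)$. By (\ref{crude}), used on $O(\ell)$ intervals, $\max_{N<k\le2T}V_k\le\sqrt b$ with probability tending to one. Since $N/T\le1/b$, it follows that
$$(\tau-\sigma)/T\to0\quad\mbox{in probability}.$$

(ii) If $\kappa\to\infty$, Chebyshev's inequality gives $\varsigma=0$, and independence is trivial. Suppose that $\kappa$ is bounded. Let $w$ be a fixed linear combination of the variables $w_u(X_1)$ from the proof of Lemma \ref{field}, and let $y$ be a fixed multiple of $\Sigma_1$. Then $E_\theta|y|=O(1/T)$ and $P_\theta\{|w|>\eta\}=o(1/T)$ for every $\eta>0$. Hence $E_\theta|e^{iw}-1||e^{iy}-1|=o(1/T)$. As $E_\theta e^{iw}$ and $E_\theta e^{iy}$ are both $1+O(1/T)$, we get
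$$E_\theta e^{i(w+y)}=E_\theta e^{iw}E_\theta e^{iy}+o(1/T).$$
Multiplying over the observations, we see that the finite-dimensional marginals of $\Sigma_{[Tt]}$ are asymptotically independent of those of $\sum_{i\le Tt}w_u(X_i)$. For every $m$, the variable $\sigma/T$ differs by at most $1/m+1/T$ from
$$\min_{0\le j\le m}\max(j/m,\,1-\Sigma_{[Tj/m]}).$$
So $\varsigma$ is independent of $(Z_t)$.

(iii) If $\kappa\ge\ep$, then $\Sigma_{[T/2]}$ has mean at least $\ep/2$. By the Paley-Zygmund inequality it is at least $\ep/4$ with probability at least $\ep/12$. In that case $\sigma\le(1-\ep/4)T+1$. This proves (a).

(iv) If $\kappa\to0$, then $\Sigma_{[2T]}\to0$ in probability, so that $\varsigma=1$. On $\{\tau>N+1\}$ we have $0\le\mathcal R\le\xi_\tau+V_\tau-V_{\tau-1}$. Lemma \ref{field} shows that $V_\tau-V_{\tau-1}\to0$ in probability and that $V_\tau$ is tight. It remains to prove that $P_\theta\{\xi_\tau>\eta,\ V_\tau\le M,\ N+1<\tau\le2T\}\to0$ for all $\eta,M>0$. This probability is at most
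\be\label{over}
\sum_{k\le2T}P_\theta\{\xi_k>\eta,\ b-M-\xi_k\le S_{k-1}<b\}.
\ee
By the strong Markov property and (\ref{mom}), the expected number of visits of $(S_j)$ to an interval of length one is at most $\sum_{j\ge0}P_\theta\{S_j\le1\}\le C/\psi$. Also $2T=4b/\psi$. Conditioning on $\xi_k$, we can therefore bound (\ref{over}) by
$$C\psi^{-1}E_\theta[(1+M+\xi_1)\wedge b;\ \xi_1>\eta]\le C(2+M)\big(\psi^{-1}P_\theta\{\xi_1>\eta\}+\kappa\big),$$
which tends to $0$. $\Box$

\medskip\noindent STEP 4. \emph{Conclusion.} By the remark before Lemma \ref{restart} it suffices to prove Theorem \ref{cross} for $P_0\{\tau\le N'\}$. Multiplying and dividing $f_\tau(0)$ by $\int_Df_\tau$, we have for $A\in\mathcal F_\tau$ with $A\subset\{\tau\le N'\}$,
\be\label{mix}
P_0(A)=e^{-b}\int_DE_\theta[e^{-\mathcal R}\W_\tau;A]\,d\theta.
\ee
Since $\mathrm{vol}\{\psi\le a\}=a^\nu\mathrm{vol}\{\psi\le1\}$, we also have
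\be\label{vol}
e^{-b}H\int_\Sh T^\nu d\theta\sim\ell\lambda(b).
\ee
Let $\pi$ be the probability measure on $\Sh$ with density proportional to $T^\nu$. The set $\Sh$ differs from the domain of integration in $\bar\kappa$ by a set of $|t|^{-d}dt$-measure $O(\log b)$. Hence $\bar\kappa\to0$ if and only if $\kappa_b\to0$ in $\pi$-probability.

Suppose first that $\bar\kappa\to0$. By Lemma \ref{pass}(b) and Fatou's lemma,
$$\liminf T^{-\nu}E_\theta[e^{-\mathcal R}\W_\tau;\tau\le N']\ge H$$
whenever $\theta\in\Sh$ and $\kappa_b(\theta)\to0$. So (\ref{mix}) and (\ref{vol}) give $P_0\{\tau\le N'\}\ge(1-o(1))\ell\lambda(b)$.

We turn to the upper bounds. Fix $M$ and consider one of the $O(\ell)$ intervals $[K/4,K]$ covering $]N,N']$. By (\ref{far}), except with probability $Ce^{-2b}$, a crossing during this interval can only be caused by parameters with $K|\theta|^\alpha\le2b/c_0$. These are covered by $O(b^\nu)$ cells, and Lemma \ref{field} applies at their centers. Use (\ref{tr1}) and (\ref{tr2}) with $A_k=\{k\ge K/4,\ \W_k>Mk^\nu\}$. We obtain
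\be\label{exc}
\limsup\frac{P_0\{\tau\le N',\ \W_\tau>M\tau^\nu\}}{\ell\lambda(b)}\le C\Big(\mathrm{Prob}\Big\{\max_{1/4\le t\le1}t^{-\nu}W_t\ge M\Big\}\Big)^{1/2}.
\ee
The right side tends to $0$ as $M\to\infty$. On the other hand, (\ref{mix}) gives
$$P_0\{\tau\le N',\ \W_\tau\le M\tau^\nu\}\le e^{-b}\int_DE_\theta[\W_\tau\wedge M\tau^\nu;\ \tau\le N']\,d\theta.$$

The part of this integral outside $\Sh$ is negligible. Where $T<bN$, (\ref{ui}) shows that $E_\theta\tau^\nu\le C(bN)^\nu$, and this region contributes $O(b^{3\nu})$. The region $T>N'/4$ has volume $O((b/N')^\nu)$ and contributes $O(b^\nu)$. Both terms are $o(\ell b^\nu)$.

For $\theta\in\Sh$ the variables $(\tau/T)^\nu$ are uniformly integrable by (\ref{ui}). Along the subsequences of Lemma \ref{pass} we therefore have, with $W_0=0$,
$$T^{-\nu}E_\theta[\W_\tau\wedge M\tau^\nu]\to E[W_\varsigma\wedge M\varsigma^\nu]\le HE\varsigma^\nu\le H.$$
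With (\ref{vol}) and (\ref{exc}) this proves the general upper bound.

If $\bar\kappa$ does not tend to $0$, there is an $\ep\in\,]0,1]$ with $\pi\{\kappa_b\ge\ep\}\ge\ep$ along a subsequence. On this set Lemma \ref{pass}(a) improves the last bound to $H(1-\gamma)$, where $\gamma=\frac\ep{12}(1-(1-\ep/4)^\nu)>0$. Along that subsequence, $P_0\{\tau\le N'\}\le(1-\ep\gamma+o(1))\ell\lambda(b)$. This completes the proof of Theorem \ref{cross}. $\Box$

\section{Proof of Theorem \ref{main}}
Fix $x$ and put $b=\beta_n+x$, so that $\lambda(b)Ln\to e^{-x}$. By (A3), almost surely $\Lambda_k=\Lambda_k^*$ for all large $k$. We may therefore replace $\Lambda_k$ by $\Lambda_k^*$ and ignore any fixed finite set of indices.

Let $k_n=[\exp(\sqrt{Ln})]$ and define
$$N_1=k_n,\qquad N_j'=\lceil N_j\exp(b^\omega)\rceil,\qquad N_{j+1}=\lceil N_j'\exp(2b^2)\rceil.$$
Let $j_n$ be the last $j$ with $N_j'\le n$. Then $j_n\sim b^{-\omega}Ln$. The indices $k\le n$ outside the blocks $]N_j,N_j']$, $j\le j_n$, are covered by $o(Ln)$ intervals $[K/4,K]$. By (\ref{crude}) the probability that $\Lambda_k^*\ge b$ for one of them tends to $0$.

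Apply Lemma \ref{restart} to the $j$-th block, with $m=N_{j-1}'$ and $N_0'=0$. Let $B_j^\pm$ be the events $B(b\pm2/b)$. For each choice of sign they are independent. Since $j_ne^{-3b}\to0$, we have
$$\prod_{j\le j_n}(1-P(B_j^-))-o(1)\le P\{M_n\le b\}\le\prod_{j\le j_n}(1-P(B_j^+))+o(1).$$
Write $P(B_j^\pm)=r_j^\pm b^\omega\lambda(b)$, and let $\bar\kappa_j$ be the quantity $\bar\kappa$ of the $j$-th block. Changing the level by $o(1)$ changes $\lambda(b)$ and $\kappa_b$ only by factors $1+o(1)$. Hence Lemma \ref{restart} and Theorem \ref{cross} show that $\max_jr_j^\pm\le1+o(1)$. They also show that, along any subsequence and for any choice of $j=j(n)$, we have $r_j^\pm\to1$ if and only if $\bar\kappa_j\to0$.

The two products equal $\exp(-e^{-x}\bar r^\pm)+o(1)$, where $\bar r^\pm$ is the average of the $r_j^\pm$. This proves the first assertion. It also follows that $P\{M_n\le b\}\to\exp(-e^{-x})$ if and only if the average of the bounded numbers $\bar\kappa_j$ tends to $0$.

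The domains of integration of the $\bar\kappa_j$ fill the set $\{1/n\le|t|^\alpha\le\rho^\alpha\}$ up to $|t|^{-d}dt$-measure $o(Ln)$. On these domains $b/3\le LL(1/|t|)\le2b$ for large $n$, so that $\kappa_b(t)$ and $\kappa(t)$ agree up to a factor $3$. Thus the average tends to $0$ if and only if (\ref{K}) holds along $\ep=n^{-1/\alpha}$. By monotonicity of the integral this is equivalent to (\ref{K}). $\Box$

\section{Proof of Theorem \ref{cp}}
We again take $\theta_0=0$, and ``w.h.p.'' means with probability tending to one. The submodel inherits (A1)--(A3). Denote its running maximum by $M_n$. Put $m=[n/Ln]$, and let $\Lambda_{k,n}$ be the full log-likelihood ratio based on $X_{k+1},\ldots,X_n$. Clearly
$$\Pi_{n,k}\le\Lambda_k+\Lambda_{k,n}-\Lambda_n.$$
Applying (A3) and Lemma \ref{field} to the reversed sample, with $\theta=0$, $K=n$ and $D=U$, we find that
\be\label{rev}
\max_{k\le n/2}|\Lambda_{k,n}-\Lambda_n|=O_P(1),\qquad\max_{k\le m}|\Lambda_{k,n}-\Lambda_n|=o_P(1).
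\ee
By (A3) and (\ref{crude}), w.h.p.\ $\Lambda_k\le2LLn$ for all $k_0\le k\le n$, and $\Lambda_k\le\frac23LLn$ for $k_0\le k\le k_n$ and for $m<k\le n$. So among the indices $k\le n/2$ only those with $k_n<k\le m$ matter.

Let $z_n=((LLn)^2/n)^{1/\alpha}$. Apply (\ref{far}) and (A3) to the reversed sample. W.h.p., for all $k\le m$, the log-likelihood ratio of $X_{k+1},\ldots,X_n$ is below $-c(LLn)^2$ at every parameter with $|\zeta|>z_n$. Such $\zeta$ can be disregarded in $\Pi_{n,k}$, and the maximum likelihood estimate from this sample has $|\zeta|\le z_n$. Put
$$g_k(\zeta)=\sup_{\vartheta:(\vartheta,\zeta)\in U}\log\big(f_k(\vartheta,\zeta)/f_k(0)\big).$$
By (\ref{rev}) and (A3) we have, uniformly in $k_n<k\le m$,
\be\label{sand}
\inf_{|\zeta|\le z_n}g_k(\zeta)-o_P(1)\le\Pi_{n,k}\le\sup_{|\zeta|\le z_n}g_k(\zeta)+o_P(1).
\ee

Fix $x$ and $\ep>0$, and let $y=\beta_n+x$. Let $A_k$ be the event that the supremum and the infimum in (\ref{sand}) differ by more than $\ep$. We claim that
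\be\label{osc}
P\Big(\bigcup_{k_n<k\le m}A_k\cap\Big\{\sup_{|\zeta|\le z_n}g_k(\zeta)\ge y\Big\}\Big)\to0.
\ee
Cover $]k_n,m]$ by $O(Ln)$ intervals $[K/4,K]$ with $k_n\le K\le4m$, and note that $Kz_n^\alpha\to0$. By (\ref{far}), up to probability $Ce^{-2y}$ per interval, only parameters with $K|\vartheta|^\alpha\le2y/c_0$ can reach the level $y$. They are covered by $O(y^{d_1/\alpha})$ cells with centers of the form $\theta=(\vartheta,0)$.

The event $A_k$ does not involve $f_k(0)$. Under $P_\theta$, (\ref{far}) confines the suprema over $\vartheta$ to a bounded range of the local parameter, up to an event of small probability. On this range the likelihood field is asymptotically equicontinuous by Lemma \ref{field}. Hence $P_\theta(\bigcup_{K/4\le k\le K}A_k)\to0$, uniformly over the cells. By (\ref{tr1}) and (\ref{tr2}) each cell contributes $o(e^{-y})$. Since $y^{d_1/\alpha}e^{-y}Ln$ is bounded, (\ref{osc}) follows.

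From (\ref{sand}) and (\ref{osc}) we conclude that, up to events of probability $o(1)$,
$$\{M_m>y+3\ep\}\subset\Big\{\max_{k_0\le k\le n/2}\Pi_{n,k}>y\Big\}\subset\{M_m>y-3\ep\}.$$
By symmetry the same holds for $k\ge n/2$, with $M_m$ computed from $X_n,\ldots,X_{n-m+1}$. The two maxima are independent, so
$$P\{M_m\le y-3\ep\}^2-o(1)\le P\{\Pi_n\le y\}\le P\{M_m\le y+3\ep\}^2+o(1).$$
Finally, $\beta_n-\beta_m\to0$, and $m$ runs through all large integers. Both assertions now follow from Theorem \ref{main}. $\Box$

\section{Proof of Theorems \ref{ae} and \ref{test}}
{\bf Proof of Theorem \ref{ae}.} Let $B_0\subset B_1\subset B_2\subset\Theta$ be concentric closed balls whose radii increase by $\rho$ at each step. We integrate the left side of (\ref{S}) over $\theta_0\in B_0$ and substitute $\theta=\theta_0+t$ and $t=-rv$, where $|v|=1$. The result is at most
\be\label{hardy}
\int_{|v|=1}\int_{B_1}\int\int_0^\rho s_\theta^2\,I\{s_{\theta+rv}<e^{-1/2}s_\theta\}\,\frac{dr}{r^3}\,d\mu\,d\theta\,dv.
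\ee
Choose a jointly measurable version of the derivative $\dot s_\theta(x)$, and let
$$M_v(\theta,x)=\sup_{0<r\le\rho}\frac1r\int_0^r|\dot s_{\theta+av}(x)|\,da.$$
For almost all $(v,\theta,x,r)$ we have $|s_{\theta+rv}-s_\theta|\le rM_v$. The indicator in (\ref{hardy}) thus vanishes unless $r\ge(1-e^{-1/2})s_\theta/M_v$, and so the innermost integral is at most $CM_v^2$. The Hardy-Littlewood maximal theorem on the lines parallel to $v$ gives
$$\int_{B_1}M_v^2(\theta,x)\,d\theta\le C\int_{B_2}|\dot s_\theta(x)|^2d\theta.$$
Therefore (\ref{hardy}) is at most $C\int_{B_2}\int|\dot s_\theta|^2d\mu\,d\theta<\infty$. Hence (\ref{S}) holds almost everywhere on $B_0$, and countably many such balls cover $\Theta$. $\Box$

\medskip\noindent{\bf Proof of Theorem \ref{test}.} By (A3) we may work with $\Lambda_n^*$. If the series converges, then $b_n\to\infty$ and $\sum_j\lambda(b_{4^j})<\infty$. So (\ref{crude}) and the Borel-Cantelli lemma give probability $0$.

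Now let the series diverge. We may assume that $b_n\ge LLn$, because the series for $b_n\vee LLn$ still diverges. This is clear if $b_n>LLn$ eventually. Otherwise, for the infinitely many $n$ with $b_n\le LLn$, its terms with $\sqrt n\le k\le n$ add up to at least $c(LLn)^\nu$.

Put
$$\ell_j=(Lj)^\omega,\qquad N_j=\Big\lceil\exp\Big(2\sum_{i<j}\ell_i\Big)\Big\rceil,\qquad N_j'=\lceil N_je^{\ell_j}\rceil,\qquad h_j=b_{N_{j+1}}.$$
For large $j$ we have $h_j\ge Lj$, and by monotonicity $\sum_j\ell_j\lambda(h_j)=\infty$. The indices with $h_j>2Lj$ contribute a finite amount to this sum, and we drop them. For the remaining indices, $(h_j,N_j,N_j')$ satisfies (\ref{regime}). Let $\bar\kappa_j$ be the corresponding value of $\bar\kappa$.

If $\kappa(t)\to0$, then $\bar\kappa_j\to0$, since $LL(1/|t|)\sim Lj$ on the $j$-th domain of integration. If instead (\ref{S}) holds, let $a_j$ be the part of the integral (\ref{S}) over that domain. Then $\sum a_j<\infty$ and $\bar\kappa_j\le Ca_jLj/\ell_j$. For large $j$ with $\bar\kappa_j>1/Lj$ we get
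$$\ell_j\lambda(h_j)\le\ell_j(Lj)^{-2}\le Ca_j,$$
so these indices can be dropped as well. In both cases we are left with a set of indices along which $\bar\kappa_j\to0$ and $\sum\ell_j\lambda(h_j)=\infty$.

For these $j$ let $B_j=B(h_j+1)$ be the event of Lemma \ref{restart} with $m=N_{j-1}'$. The $B_j$ are independent, and $P(B_j)\ge c\ell_j\lambda(h_j)$ for large $j$ by Theorem \ref{cross}. So infinitely many of them occur almost surely. The exceptional events in Lemma \ref{restart} have probability at most $j^{-3}$. Hence, almost surely, for infinitely many $j$ there is a $k\in\,]N_j,N_j']$ with $\Lambda_k^*\ge h_j\ge b_k$. $\Box$

\section{Some further results}
We first justify the remarks on regular models. Condition (\ref{reg}) clearly implies (A1). It also implies that $F_{\theta,\delta}/\delta\to|\dot s|$ and $s_\theta\to s_{\theta_0}$ in $L^2(\mu)$. Since $s_\theta\ge0$ and $\theta_0$ is an interior point, $\dot s=0$ almost everywhere on $\{s_{\theta_0}=0\}$. Passing to almost everywhere convergent subsequences, we obtain (A2).

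If $d=1$ and $\theta\mapsto s_\theta\in L^2(\mu)$ is continuously differentiable, then $s_{\theta+t}-s_\theta=\int_0^t\dot s_{\theta+a}da$ for all small $t$, $\mu$-almost everywhere. The integral in (\ref{reg}) is then at most
$$\delta\int_{-\delta}^\delta\|\dot s_{\theta+a}-\dot s_{\theta_0}\|^2da=o(\delta^2).$$
In any dimension, (\ref{reg}) follows by dominated convergence if two conditions hold. The first is that $\theta\mapsto s_\theta(x)$ is Lipschitz on a fixed neighborhood of $\theta_0$, with a constant in $L^2(\mu)$. The second is that it is continuously differentiable at $\theta_0$ for almost every $x$.

\medskip\noindent{\bf Proof of Corollary \ref{loc}.} Finite Fisher information means that $\sqrt f$ has a square integrable derivative. So $\theta\mapsto s_\theta$ is continuously differentiable, and the model is regular. The integral in (\ref{S}) does not depend on $\theta_0$. By Theorem \ref{ae} it is therefore finite for every $\theta_0$.

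To verify (A3), note that $f$ is bounded, continuous and vanishes at infinity. Let $\theta\in[-\infty,\infty]$, $\theta\ne\theta_0$. As a neighborhood $O$ shrinks to $\theta$, the quantity $E\sup_{\theta'\in O}\log(p_{\theta'}/p_{\theta_0})(X_1)$ decreases to a negative limit, since $\int f|\log f|<\infty$. Compactness and the strong law give (A3), as in \cite{Wa}. $\Box$

\medskip\noindent{\bf Example 1.} \emph{The classical limit can fail in a regular model.} Let $\varphi$ be the standard normal density and put
$$g(x)=\frac1{2(e+|x|)\log^2(e+|x|)},\qquad p_\theta(x)=(1-\theta^2)\varphi(x-\theta)+\theta^2g(x),\quad|\theta|\le\tfrac12.$$
These densities are positive, and they are analytic in $\theta$. We have $|\partial_\theta s_\theta|\le|\partial_\theta((1-\theta^2)\varphi(x-\theta))^{1/2}|+\sqrt g$, which has a square integrable majorant. So the model is regular at $\theta_0=0$, with $J=1$. Wald's argument gives (A3).

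For small $t$ and $|x|\ge\log(1/|t|)$ we have $\log(p_t/p_0)(x)\ge\log(t^2g(x)/\varphi(x))\ge LL(1/|t|)$. Under $P_t$ this set of $x$ has probability at least $t^2/\log(e+\log(1/|t|))$. Thus $\liminf_{t\to0}\kappa(t)\ge1$, and both (\ref{cl1}) and (\ref{cl2}) are false at $\theta_0=0$.

\medskip\noindent{\bf Example 2.} \emph{The likelihood ratio can satisfy the theorem while the score statistic does not.} Let $f$ vanish on $]-\infty,0]$ and be smooth and positive on $]0,\infty[$, with an exponential right tail. Suppose that for small $x>0$,
$$f(x)=\frac{x}{L(1/x)\,LL(1/x)\,(LLL(1/x))^2}.$$
The score $Y=-f'/f$ has finite variance, so Corollary \ref{loc} applies. But $EY^2I\{|Y|\ge t\}\sim1/LLLt$, which violates (\ref{ein}). By \cite{E}, relation (\ref{cl1}) fails if $\Lambda_k$ is replaced by its quadratic approximation $(Y_1+\cdots+Y_k)^2/(2kJ)$.

\medskip\noindent{\bf Example 3.} \emph{Cusps.} Let $p_\theta(x)=c_\gamma\exp(-|x-\theta|^\gamma)$. For $\gamma>1/2$, which includes the Laplace family, Corollary \ref{loc} applies. For $0<\gamma<1/2$ the Fisher information is infinite. In this case
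$$F_{0,\delta}(\delta y)\le C\delta^\gamma(1+|y|)^{\gamma-1},\qquad|\log(p_\theta/p_{\theta'})|\le|\theta-\theta'|^\gamma.$$
These bounds give (A2) with $\alpha=1+2\gamma$, and $\kappa(t)=0$ for $|t|\le1$. By dominated convergence they also give (A1), with
$$\psi(u)=c_\gamma|u|^\alpha\int(|y-1|^\gamma-|y|^\gamma)^2dy.$$
Condition (A3) is checked as in the proof of Corollary \ref{loc}. By Theorem 1 of \cite{DY}, for $\psi(u)=2|u|^\alpha$ the number $H$ is the Pickands constant $\mathcal H_\alpha$. A change of scale gives $c_\psi=2\mathcal H_\alpha/\alpha$. So the limits in (\ref{cl1}) and (\ref{cl2}) hold with
$$\beta_n=LLn+\frac{LLLn}{1+2\gamma}+\log\frac{2\mathcal H_{1+2\gamma}}{1+2\gamma},$$
and Theorem \ref{test} holds with $\nu=1/(1+2\gamma)$.

\medskip
Our assumptions do not cover the boundary case $\gamma=1/2$, where the Hellinger distance carries a logarithmic factor. Nor do they cover densities with jumps, for which the local limit is of Poisson type.

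\begin{thebibliography}{99}
\bibitem{CH} Cs\"org\H o, M. and Horv\'ath, L. (1997). {\it Limit Theorems in Change-Point Analysis}. Wiley, Chichester.
\bibitem{DE} Darling, D. A. and Erd\H os, P. (1956). A limit theorem for the maximum of normalized sums of independent random variables. {\it Duke Math. J.} {\bf 23}, 143--155.
\bibitem{DY} Dieker, A. B. and Yakir, B. (2014). On asymptotic constants in the theory of extremes for Gaussian processes. {\it Bernoulli} {\bf 20}, 1600--1619.
\bibitem{DiE} Dierickx, G. and Einmahl, U. (2018). A general Darling-Erd\H os theorem in Euclidean space. {\it J. Theoret. Probab.} {\bf 31}, 1142--1165.
\bibitem{E} Einmahl, U. (1989). The Darling-Erd\H os theorem for sums of i.i.d. random variables. {\it Probab. Th. Rel. Fields} {\bf 82}, 241--257.
\bibitem{GvH} Gassiat, E. and van Handel, R. (2013). Consistent order estimation and minimal penalties. {\it IEEE Trans. Inform. Theory} {\bf 59}, 1115--1128.
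\bibitem{GH} Gombay, E. and Horv\'ath, L. (1994). An application of the maximum likelihood test to the change-point problem. {\it Stoch. Proc. Appl.} {\bf 50}, 161--171.
\bibitem{HMG} Haccou, P., Meelis, E. and van de Geer, S. (1988). The likelihood ratio test for the change point problem for exponentially distributed random variables. {\it Stoch. Proc. Appl.} {\bf 27}, 121--139.
\bibitem{Hor} Horv\'ath, L. (1993). The maximum likelihood method for testing changes in the parameters of normal observations. {\it Ann. Statist.} {\bf 21}, 671--680.
\bibitem{IH} Ibragimov, I. A. and Has'minskii, R. Z. (1981). {\it Statistical Estimation: Asymptotic Theory}. Springer, New York.
\bibitem{LS} Lai, T. L. and Siegmund, D. (1977). A nonlinear renewal theory with applications to sequential analysis I. {\it Ann. Statist.} {\bf 5}, 946--954.
\bibitem{LT} Ledoux, M. and Talagrand, M. (1991). {\it Probability in Banach Spaces}. Springer, Berlin.
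\bibitem{RS} Robbins, H. and Siegmund, D. (1970). Boundary crossing probabilities for the Wiener process and sample sums. {\it Ann. Math. Statist.} {\bf 41}, 1410--1429.
\bibitem{SYZ} Siegmund, D., Yakir, B. and Zhang, N. (2010). Tail approximations for maxima of random fields by likelihood ratio transformations. {\it Sequential Anal.} {\bf 29}, 245--262.
\bibitem{VW} van der Vaart, A. W. and Wellner, J. A. (1996). {\it Weak Convergence and Empirical Processes}. Springer, New York.
\bibitem{Wa} Wald, A. (1949). Note on the consistency of the maximum likelihood estimate. {\it Ann. Math. Statist.} {\bf 20}, 595--601.
\bibitem{Wo} Woodroofe, M. (1978). Large deviations of likelihood ratio statistics with applications to sequential testing. {\it Ann. Statist.} {\bf 6}, 72--84.
\bibitem{YD} Yao, Y.-C. and Davis, R. A. (1986). The asymptotic behavior of the likelihood ratio statistic for testing a shift in mean in a sequence of independent normal variates. {\it Sankhy\=a Ser. A} {\bf 48}, 339--353.
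\end{thebibliography}
\end{document}
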